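# Local rings of the Hilbert scheme at curves on surfaces containing a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasu recently studied curves in a linear system $|mD|$ on a complete intersection of quadrics containing a line. For $m\gg0$ prime to the characteristic, he showed that they fill a component of the Hilbert scheme, generically non-reduced in $\mathbb P^5$ and generically smooth in higher dimension. We remove both hypotheses on $m$ and compute the completed local ring. We extend the non-reduced example, with its exact local ring, to K3 surfaces in every $\mathbb P^r$ with $r\ge5$. We also classify the non-reduced families on complete intersections of arbitrary multidegree. In $\mathbb P^3$ this settles a question left open by Kleppe.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p\ge 0$, and let $\mathrm{Hilb}$ be the Hilbert scheme of $\mathbb P^r$. The *multiplicity* of a component is the length of the local ring at its generic point.

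Let $S\subset\mathbb P^r$ be a smooth surface with hyperplane class $h$, containing a line $E$. Put $e=-E^2$ and $D=eh+E$. We consider smooth curves
$$C\in|mD+ch|,\qquad m\ge1,\quad c=C\cdot E\ge0 .$$
Let $q$ be the largest power of $p$ dividing $m$, with $q=1$ if $p=0$. The surface is of one of two kinds.

* **(CI)** $S$ is a complete intersection of type $(d_1,\dots,d_n)$, where $2\le d_1\le\dots\le d_n$, $r=n+2$, and $e=\sum(d_i-1)-1\ge2$. This omits only the types $(2)$, $(3)$ and $(2,2)$.
* **(K3)** $k=\mathbb C$, $r\ge5$, and $S$ is a K3 surface of degree $2r-2$, embedded by a complete linear system and cut out as a scheme by quadrics. Here $e=2$. Such surfaces containing a line exist for every $r\ge5$ [Kn, Theorem 1.1].

The triples $(E,S,C)$ form a smooth scheme $\mathcal W$ (§3). It is irreducible in case (CI); in case (K3) we fix any one of its components. Let $W\subset \mathrm{Hilb}$ be the closure of its image. For a triple in $\mathcal W$, put
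$$R=\widehat{\mathcal O}_{\mathrm{Hilb},[C]},\qquad \mathbf t=(t_1,\dots,t_{\dim W}).$$

### Previous results

Nasu [N3, Theorem 1.1] treats $n\ge3$ quadrics with $c=0$, assuming that $m$ is sufficiently large and $q=1$. He proves that $W$ is a component. It is generically smooth if $n>3$. If $n=3$, it is generically non-reduced and its general tangent space has dimension $\dim W+3$. He gives no bound on $m$ and does not determine $R$ for $n=3$.

Surfaces of degree $d\ge4$ in $\mathbb P^3$ were studied in characteristic $0$ by Kleppe and Ottem [KO] and by Kleppe [K3, Theorem 3.4]; see also [N1] for quartics. For $m\ge2$ and $c\in\{0,1,2\}$, Kleppe shows that $W$ is a component, with two exceptions for $(d,c)=(4,0)$. He proves non-reducedness of these components for $d=4$ and for $(d,c)=(5,0)$. He expects it for the two remaining families with $d=5$ and the three families for each $d\ge6$, but leaves this open [K3, Remark 3.5].

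The first non-reduced component was Mumford's [M1]. In higher dimension there are examples from cones [CLM, CIK] and from del Pezzo surfaces [N2]. Vakil [V] realizes every singularity type of finite type over $\mathbb Z$ on a Hilbert scheme of smooth curves, with $r$ not prescribed.

### New results

**Theorem A.** *Let $S$ be a complete intersection of $n\ge3$ quadrics and let $c=0$. For every $m\ge1$ and in every characteristic, $W$ is an irreducible component of $\mathrm{Hilb}$ of dimension $\frac12n(n+2)(n+3)+2n+2+\dim|mD|$. Moreover $R\cong k[[\mathbf t]]\otimes_k\Lambda$, where*
$$\Lambda=\begin{cases}k[w_1,\dots,w_{n-2}]/(w_1^q,\dots,w_{n-2}^q)& \text{if } n\ge4\text{ or }m=1,\\[2pt] k[w,y_1,y_2]/(w^{q+1},wy_1,wy_2,y_1^2,y_1y_2,y_2^2)&\text{if } n=3,\ m\ge2.\end{cases}$$
*This holds at every point of $\mathcal W$ if $q=1$, and at a general point if $q>1$. The multiplicity of $W$ is $q^{n-2}$ in the first case and $q+3$ in the second.*

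So for $q=1$, Nasu's conclusions hold for all $m$ when $n>3$, and exactly for $m\ge2$ when $n=3$. His generic smoothness statement fails whenever $p\mid m$.

**Theorem B.** *In case (K3), let $c=0$ and $2m\ge r-2$. Then $W$ is an irreducible component of $\mathrm{Hilb}$, and at every point of $\mathcal W$,*
$$R\cong\mathbb C[[\mathbf t,y_1,y_2,y_3]]/(y_1,y_2,y_3)^2 .$$
*Thus every $\mathbb P^r$ with $r\ge5$ has infinitely many components of multiplicity exactly $4$ whose general curve is smooth, connected, non-degenerate and linearly normal. These curves have degree $(4r-3)m$ and genus $(4r-3)m^2+1$.*

**Theorem C.** *In case (CI), assume $q=1$ and exclude quartic surfaces with $c=0$. Put*
$$\mu=d_n-e-c,\qquad \nu=\sum_i\max(0,\,d_i-e-c+1).$$

1. *$W$ is an irreducible component of $\mathrm{Hilb}$.*
2. *It is generically non-reduced if and only if $m\ge2$ and $\mu\ge0$. The inequality $\mu\geq0$ holds exactly for type $(d)$ with $c\le2$, type $(2,d)$ with $c\le1$, and types $(3,d)$ and $(2,2,d)$ with $c=0$.*
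3. *In the non-reduced cases, $h^0(N_{C/\mathbb P^r})=\dim W+\nu$ at every point of $\mathcal W$. If also $\mu=0$, or if $\mu=1$, $e\ge3$ and $p\ne2$, then at every point*
$$R\cong k[[\mathbf t,y_1,\dots,y_\nu]]/(y_1,\dots,y_\nu)^2 .$$

In particular, all the families left open in [K3] are non-reduced. The exclusion is needed: for quartics with $c=0$ and $m=2$, we have $\dim W=70<72=4\deg C$, so $W$ is not a component. We do not determine $R$ in the non-reduced cases outside the last assertion.

**Method and credit.** The section $\theta$ and the forms $\Delta_i$ below come from [N3] and from unprojection [PR]. Deformations with a pole are due to Mukai and Nasu [MN], and the comparison with the Picard functor follows [KO].

We obtain equations for $R$ from the relation $\psi\phi=0$ in a complex computing the cohomology of the universal ideal sheaf. This idea goes back to work on space curves by Walter, Fløystad, Martin-Deschamps–Perrin and Kleppe; see [HMP, K2]. The main new steps are Lemmas 6 and 7 and §6.

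## 2. The surface

Let $P=k[x_0,\dots,x_{r-2},u,v]$, with $E=\{x_0=\dots=x_{r-2}=0\}$. We regard $\bar P=k[u,v]$ both as a subring of $P$ and as the coordinate ring of $E$. Write $N_Y$ for the normal bundle of $Y$ in $\mathbb P^r$. Put $d=d_n$ in case (CI) and $d=2$ in case (K3). In both cases put $\mu=d-e-c$.

We use two sets of standard facts.

**(S1)** For all $j$, the map $P_j\to H^0(\mathcal O_S(j))$ is onto and $H^1(\mathcal O_S(j))=0$. Also $K_S=(e-2)h$, and $\mathcal I_S(d)$ is globally generated. For projective normality of K3 surfaces, see [SD].

**(S2)** $H^1(N_S)=0$, and the composite
$$H^0(N_S)\to H^0(N_S|_E)\xrightarrow{\ \partial\ }H^1(N_{E/S})\cong k^{e-1}$$
is onto.

In case (CI), (S2) follows from $N_S=\bigoplus\mathcal O_S(d_i)$ and $H^1(N_E)=0$.

In case (K3), the map $H^1(T_S)\to H^1(T_{\mathbb P^r}|_S)\cong H^2(\mathcal O_S)$ is cup product with $c_1(h)$, and $H^2(T_S)=0$. Hence $H^1(N_S)=0$ and $H^0(N_S)$ maps onto $c_1(h)^\perp$. Since $c_1(E)$ is not proportional to $c_1(h)$, the line fails to extend to some first-order deformation of $S$. This gives (S2).

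**Lemma 1.**

* (a) $H^1(\mathcal O_S(jh\pm E))=0$ for all $j$.
* (b) $H^1(\mathcal O_S(C))=H^2(\mathcal O_S(C))=0$.
* (c) $H^0(\mathcal O_S(jh+bE-C))=0$ if $b<m$ and $j\le me+c$.
* (d) $H^1(\mathcal O_S(jh+bE-C))=0$ if $0\le b\le m$ and $j<(b+1)e+c$.

*Proof.* Since $H^0(\mathcal O_S(j))\to H^0(\mathcal O_E(j))$ is onto, (a) follows from (S1) and Serre duality. In (c) the divisor has negative degree.

Adding one copy of $E$ at a time shows that $H^1(\mathcal O_S(jh+bE))=0$ whenever $b\ge0$ and $j-be\ge-1$. With (c) and Serre duality, this gives (b) and (d). ∎

We view sections of $\mathcal F(bE)$ as rational sections of $\mathcal F$ with a pole of order at most $b$ along $E$. By (S1), there is $\theta\in H^0(\mathcal O_S(e)(E))$ whose restriction trivializes $\mathcal O_E(D)$. Subtracting polar parts shows that every section of $\mathcal O_S(j)(bE)$, for $b\ge0$, has the form
$$f_0+f_1\theta+\dots+f_b\theta^b,\qquad f_0\in P_j,\quad f_i\in\bar P_{j-ie}\ \ (i\ge1).$$

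The system $|D|$ is base point free and embeds $S\setminus E$. So $|mD+ch|$ is very ample if $c>0$, and its general member misses $E$ if $c=0$. By Bertini, its general member is smooth. By Lemma 1(c),(d), smooth members are connected, non-degenerate and linearly normal.

Choose $\Delta_i\in P_{e+1}$ with $x_i\theta=\Delta_i$ on $S$, and put
$$G_{ij}=x_i\Delta_j-x_j\Delta_i\in(I_S)_{e+2},\qquad \Pi=\langle\Delta_i|_E\rangle_i\subset\bar P_{e+1}.$$
Multiplication by $\theta$ identifies $\mathcal O_E(-E)$ with $\mathcal O_E(e)$. The normal bundle sequence of $E$ therefore reads
$$0\to\mathcal O_E(-e)\xrightarrow{(\Delta_i)}\mathcal O_E(1)^{r-1}\to N_S|_E\to0. \tag{1}$$
In particular, the $\Delta_i$ have no common zero on $E$. Their sheaf of relations is then generated by the Koszul relations, so
$$\text{the }G_{ij}\text{ generate }N_S^\vee(e+2)|_E. \tag{2}$$

## 3. Deforming the curve together with the surface

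For an effective divisor $Z\subset S$, let
$$\delta_Z:H^0(N_S|_Z(j))\to H^1(N_{Z/S}(j))\to H^2(\mathcal O_S(j))$$
be the composite of the connecting maps. It is $P$-linear. For $j=0$ and $Z=E$ or $C$, the second arrow is injective by Lemma 1.

**Lemma 2.** *For $\beta\in H^0(N_S(j))$ we have $\delta_C(\beta|_C)=m\,\delta_E(\beta|_E)$.*

*Proof.* Lift the transition functions of a line bundle $L$ to units $g_{12}$ on the first infinitesimal neighbourhood of $S$. The cocycle $1-g_{12}g_{23}g_{13}^{-1}$ defines a class $o(L)\in H^2(N_S^\vee)$. This class is additive in $L$ and vanishes for $\mathcal O_S(1)$. So it suffices to show that $\delta_Z(\beta|_Z)=\beta_*o(\mathcal O_S(Z))$.

Take lifts $f_1,f_2,\dots$ of local equations of $Z$, so that $n_{12}=f_1-g_{12}f_2\in\mathcal I_S/\mathcal I_S^2$. On the $i$-th chart, lift $\beta|_Z$ to the section $\beta_i$ of $N_Z(j)$ that kills $f_i$. Then $\beta_2-\beta_1$ lifts to the section $\beta(n_{12})/f_1$ of $\mathcal O_S(Z)(j)$. Since
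$$n_{12}+g_{12}n_{23}-n_{13}=(g_{13}-g_{12}g_{23})f_3,$$
the coboundary of this cochain is $\beta(1-g_{12}g_{23}g_{13}^{-1})$. ∎

Let $(Q,\mathfrak m)$ be the completed local ring of $\mathrm{Hilb}$ at $[S]$. It is regular by (S2). Since $H^0(N_{E/S})=0$ and $h^1(N_{E/S})=e-1$, deformations of $(E,S)$ are pro-represented by a quotient $Q/(w_1,\dots,w_{e-1})$. By (S2), the $w_l$ are part of a regular system of parameters.

Thus the scheme of pairs $(E,S)$ is smooth. By Lemma 1(b), $\mathcal W$ is open in a projective bundle over it. For $n$ quadrics, the pairs form an open subset of a Grassmann bundle over the Grassmannian of lines. This gives $\dim\mathcal W$ the value in Theorem A.

Let $B$ be the completed local ring of $\mathcal W$ at $(E,S,C)$. Let $R_F$ be that of the flag Hilbert scheme at $(C,S)$. Put $\lambda=\dim|C|$.

**Proposition 3.** *Suppose that $q=1$, or that Frobenius is injective on $H^2(\mathcal O_S)$. Then*
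$$R_F\cong \bigl(Q/(w_1^q,\dots,w_{e-1}^q)\bigr)[[t'_1,\dots,t'_\lambda]],\qquad B=R_F/(w_1,\dots,w_{e-1}).$$

*Proof.* Since $H^1(\mathcal O_S)=0$, extensions of line bundles to deformations of $S$ are unique up to isomorphism. The locus over which $\mathcal O_S(mE)$, or equivalently $\mathcal O_S(C)$, extends is therefore defined by an ideal $\mathfrak b\subset Q$. By Lemma 1(b), $R_F=(Q/\mathfrak b)[[t'_1,\dots,t'_\lambda]]$. We must show that $\mathfrak b$ equals $\mathfrak c=(w_1^q,\dots,w_{e-1}^q)$.

Take transition functions for the extension of $\mathcal O_S(E)$ over $Q/(w_1,\dots,w_{e-1})$. Lift them to a cochain $g$ of units on the formal universal surface over $Q$. Its coboundary has the form $1+\sum w_l\tilde o_l$, and the reductions of the $\tilde o_l$ define classes $o_l\in H^2(\mathcal O_S)$.

The obstruction to extending $\mathcal O_S(E)$ along a tangent vector $\beta$ is $\sum\beta(w_l)o_l$. If it vanishes, then $E$ extends, because $H^1(\mathcal O_S(E))=0$. In that case all $\beta(w_l)$ vanish. So the $o_l$ are linearly independent. By hypothesis, so are their Frobenius images $o_l^q$.

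The coboundary of $g^m$ is $(1+\sum w_l^q\tilde o_l^{\,q})^{m/q}$. Hence $\mathcal O_S(mE)$ extends over $Q/\mathfrak c$, and $\mathfrak b\subset\mathfrak c$. The obstruction to extending it further over $Q/(\mathfrak b+\mathfrak m\mathfrak c)$ is
$$\frac mq\sum_l o_l^q\otimes w_l^q\in H^2(\mathcal O_S)\otimes\mathfrak c/(\mathfrak b+\mathfrak m\mathfrak c).$$
It vanishes by the definition of $\mathfrak b$. Therefore $\mathfrak c=\mathfrak b+\mathfrak m\mathfrak c$, and Nakayama's lemma gives $\mathfrak b=\mathfrak c$. ∎

**Lemma 4.** *If $p>0$, Frobenius is bijective on $H^2(\mathcal O_S)$ for a general complete intersection $S$ of given type containing a line.*

*Proof.* The condition is open in the irreducible family of all complete intersection surfaces of this type containing a line, singular ones included. So one example suffices.

Let $X=V(F_1,\dots,F_l)$, where the $F_i$ are products of linear forms and all these linear forms are in general position. We claim that Frobenius is bijective on every $H^i(\mathcal O_X)$.

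This is clear if all $F_i$ are linear. Otherwise write, say, $F_1=F'F''$. There is an exact sequence, compatible with Frobenius,
$$0\to\mathcal O_X\to\mathcal O_{V(F',F_2,\dots)}\oplus\mathcal O_{V(F'',F_2,\dots)}\to\mathcal O_{V(F',F'',F_2,\dots)}\to0 .$$
The claim follows from the five lemma, by induction on $\sum(\deg F_i-1)$. For $l=n$, the scheme $X$ is a union of planes, so it contains a line. ∎

The map $R\to R_F$ is surjective if $H^0(N_S(-C))=0$. It is formally smooth if $H^1(N_S(-C))=0$ [K1, Lemma A10].

In case (CI) with $m=1$ or $\mu<0$, we have $H^1(N_S(-C))=0$ by Lemma 1(a),(d). For quadrics we also have $H^0(N_S(-C))=0$, so $R=R_F$ in these cases. Proposition 3 and Lemma 4 now prove **Theorem A for $n\ge4$ or $m=1$**, and **Theorem C for $\mu<0$ or $m=1$**.

## 4. First-order computations

From now on we assume
$$m\ge2,\qquad 0\le\mu\le e-1,$$
and in case (K3) we assume the hypotheses of Theorem B. This covers all remaining cases. Indeed, in case (CI),
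$$\mu=2-c-\sum_{i<n}(d_i-1).$$
This formula gives the list in Theorem C(2), and shows that $\mu\ge e$ only for quartics with $c=0$.

By (S1), $N_S$ embeds in a sum of copies of $\mathcal O_S(d)$. So $H^0(N_S(E-C))=0$ by Lemma 1(c). In particular $R\to R_F\to B$ are surjective, and $\dim W=\dim\mathcal W$.

Let $s=\gamma\theta^m+\cdots$ be the equation of $C$ on $S$. The form $0\neq\gamma\in\bar P_c$ defines $C\cap E$ on $E$. A section with a simple pole along $E$ is regular on $C$ if and only if its polar part is divisible by $\gamma$. Hence
$$\xi=(\gamma\theta)|_C\in H^0(\mathcal O_C(e+c)),\qquad x_i\xi=\gamma\Delta_i .$$
Put $M_j=H^1(\mathcal I_C(j))=H^0(\mathcal O_C(j))/P_j|_C$.

**Lemma 5.**

* (a) *The map $\bar P_{j-e-c}\to M_j$, $f\mapsto f\xi$, is surjective for $j<2e+c$ and injective for $j\le 2e+c$. For $j=2e+c+1$, its kernel lies in $\Pi$.*
* (b) *We have $x_iM_j=0$ for $j<2e+c$, and $x_iM_{2e+c}\subset\Pi\xi$.*

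*Proof.* Let $\eta\in H^0(\mathcal O_C(j))$. If $j<2e+c$, Lemma 1(d) with $b=1$ gives $\eta=(f_0+f_1\theta)|_C$. Since $\eta$ is regular, $\gamma$ divides $f_1$. This proves surjectivity, and also $x_iM_j=0$.

If $j=2e+c$, Lemma 1(d) with $b=2$ gives $\eta=(f_0+f_1\theta+f_2\theta^2)|_C$ with $f_2\in\bar P_c$. Regularity forces $f_2=\kappa\gamma$ for some $\kappa\in k$. So $x_i\eta=\kappa\Delta_i\xi$ in $M_{j+1}$, which proves (b).

Finally suppose $f\xi=0$ in $M_j$. Then $f\gamma\theta-f_0=s\sigma$ for some $f_0\in P_j$ and $\sigma\in H^0(\mathcal O_S(jh+E-C))$. If $j\le me+c$, then $\sigma=0$ and hence $f=0$. The only remaining case is $m=2$, $j=2e+c+1$. There $\sigma\in H^0(\mathcal O_S(h-E))$, so $\sigma=\sum\kappa_ix_i$. Comparing polar parts gives $f=\sum\kappa_i\Delta_i|_E$. ∎

Put
$$T=H^0(N_C),\qquad V=H^0(N_S|_E(-e-c)).$$
For $\epsilon\in V$ and homogeneous $G\in I_S$, we have $\epsilon(G)\in\bar P_{\deg G-e-c}$.

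In case (CI), $\dim V=\nu$. In case (K3), (1) and (S1) show that $N_S|_E$ is a sum of line bundles of degrees $1$ and $2$. It has rank $r-2$ and degree $r+1$, so $\dim V=3$. We put $\nu=3$ in this case.

**Lemma 6.** *For $\alpha\in T$, the image of $\alpha$ in $H^0(N_S|_C)$ is the restriction of a unique $\beta\in H^0(N_S(E))$. The polar part of $\beta$ is $\epsilon_\alpha\gamma\theta$ for some $\epsilon_\alpha\in V$, and*
$$\alpha(G)=\epsilon_\alpha(G)\,\xi\quad\text{in }M_{\deg G},\qquad G\in I_S. \tag{3}$$
*The kernel of $\alpha\mapsto\epsilon_\alpha$ is the tangent space of $R_F$. If $q=1$, this map is onto $V$.*

*Proof.* We already know that $H^0(N_S(E-C))=0$. All assertions but the last follow once we show $H^1(N_S(E-C))=0$. In case (CI) this is Lemma 1(d).

In case (K3), the group is dual to $H^1(N_S^\vee(2mh+(m-1)E))$. Griffiths' vanishing theorem [L, §7.3.A] gives $H^1(K_S\otimes\mathcal V\otimes\det\mathcal V\otimes A)=0$ for a globally generated bundle $\mathcal V$ and an ample line bundle $A$. Take $\mathcal V=N_S^\vee(2)$, whose determinant is $\mathcal O_S(r-5)$. Since $2m\ge r-2$, we get $H^1(N_S^\vee(2m))=0$. For $1\le b\le m-1$, the bundle $N_S^\vee|_E(2m-2b)$ is globally generated and so has no $H^1$. Adding copies of $E$ gives the required vanishing.

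Now let $q=1$ and $\epsilon\in V$. Since $H^1(N_S)=0$, there is $\beta\in H^0(N_S(E))$ with polar part $\epsilon\gamma\theta$. Its restriction to $C$ is regular. The section $x_i\beta$ is regular on $S$ and restricts to $\Delta_i\gamma\epsilon$ on $E$. By Lemma 2,
$$x_i\,\delta_C(\beta|_C)=m\,\delta_E(\Delta_i\gamma\epsilon)=0 .$$
The last equality holds because, by (1), each $\Delta_i$ annihilates the image of the connecting map $\partial$ in every twist.

Under Serre duality, $\delta_C(\beta|_C)$ therefore annihilates
$$H^0(K_S-E)=\sum_i x_iH^0(\mathcal O_S(e-3)).$$
So it maps to zero in $H^2(\mathcal O_S(E))$, and hence comes from $H^1(N_{E/S})$. By (S2), Lemma 2 and $q=1$, it equals $\delta_C(\beta_0|_C)$ for some $\beta_0\in H^0(N_S)$. Then $(\beta-\beta_0)|_C$ lifts to some $\alpha\in T$, and $\epsilon_\alpha=\epsilon$. ∎

Let $C_\alpha$ be the deformation over $k[\tau]/(\tau^2)$ defined by $\alpha$. We choose signs so that $G|_{C_\alpha}=\tau\alpha(G)$ for $G\in I_C$. The obstruction to extending a section of $\mathcal O_C(d)$ to $C_\alpha$ vanishes on polynomials. It therefore defines a linear map
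$$\psi_\alpha:M_d\to H^1(\mathcal O_C(d)).$$
By Lemma 5, $M_d=\bar P_\mu\,\xi$ has dimension $\mu+1$.

**Lemma 7.** *Suppose $\sum_l\psi_{\alpha_l}(f_l\xi)=0$, with $\alpha_l\in T$ and $f_l\in\bar P_\mu$. Then, for all $i,j$, the form $\gamma\sum_lf_l\,\epsilon_{\alpha_l}(G_{ij})$ is zero if $\mu\le e-2$, and lies in $\Pi$ if $\mu=e-1$.*

*Proof.* On an affine cover $\{U\}$ of $C$, choose extensions $\zeta^l_U$ of $f_l\xi$ to $C_{\alpha_l}$. Write
$$\zeta_U^l-\zeta^l_{U'}=\tau z^l_{UU'},\qquad x_i\zeta^l_U-f_l\gamma\Delta_i=\tau\eta^l_{i,U}.$$
Then
$$\eta^l_{i,U}-\eta^l_{i,U'}=x_iz^l_{UU'},\qquad x_j\eta^l_{i,U}-x_i\eta^l_{j,U}=f_l\gamma\,\alpha_l(G_{ij}).$$
By hypothesis, $\sum_lz^l_{UU'}=\chi_U-\chi_{U'}$ for some cochain $\chi$. So the sections $\sum_l\eta^l_{i,U}-x_i\chi_U$ glue to $\eta_i\in H^0(\mathcal O_C(d+1))$, and
$$x_j\eta_i-x_i\eta_j=\gamma\sum_lf_l\,\alpha_l(G_{ij}). \tag{4}$$
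Take classes in $M_{d+2}$ and apply (3) and Lemma 5. Here $d+1<2e+c$ if $\mu\le e-2$, and $d+1=2e+c$ if $\mu=e-1$. ∎

## 5. Equations of the Hilbert scheme

Let $\mathcal I$ be the ideal sheaf of the universal curve over $R$. It is flat over $R$. So a finite complex of finite free $R$-modules
$$K^0\xrightarrow{\ \phi\ }K^1\xrightarrow{\ \psi\ }K^2\to\cdots$$
computes the cohomology of $\mathcal I(d)$ after any base change [M2, §5]. We take it minimal. Then
$$K^0\otimes k=(I_C)_d=(I_S)_d,\qquad K^1\otimes k=M_d,\qquad K^2\otimes k=H^1(\mathcal O_C(d)).$$

The derivatives of $\phi$ and $\psi$ in the direction $\alpha\in T$ are the connecting maps of
$$0\to\mathcal I_C(d)\to\mathcal I_{C_\alpha}(d)\to\mathcal I_C(d)\to0 .$$
Up to sign, they are $G\mapsto\epsilon_\alpha(G)\xi$ and $\psi_\alpha$.

Put $\mathfrak p=\ker(R\to B)$. We have $h^1(\mathcal I_C(d))=\mu+1=\operatorname{rank}K^1$ at every point of $\mathcal W$. Hence $\phi$ and $\psi$ vanish over the fraction field of $B$. Thus
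$$\psi\phi=0,\qquad\text{and all entries of }\phi,\psi\text{ lie in }\mathfrak p. \tag{5}$$

**For the rest of this section, let $q=1$.** By Proposition 3 and Lemma 6, the quotient of $T$ by the tangent space of $\mathcal W$ is $V$. So $\dim T=\dim W+\nu$ at every point of $\mathcal W$. Choose a minimal presentation
$$R=k[[\mathbf t,\mathbf y]]/I,\qquad \mathbf y=(y_1,\dots,y_\nu),\qquad \mathfrak p=(\mathbf y),\qquad B=k[[\mathbf t]].$$

The pullback of $\Omega_{\mathrm{Hilb}}$ to the smooth scheme $\mathcal W$ has constant fibre dimension $\dim W+\nu$. It is therefore locally free of that rank, so the partial derivatives of elements of $I$ lie in $(\mathbf y)$. Since $I\subset(\mathbf y)$, it follows that $I\subset(\mathbf y)^2$.

Lift the entries of $\phi$ and $\psi$ to the ideal $(\mathbf y)$. By (5), the entries of the product lie in $I$. Their terms of degree two are quadratic forms in $\mathbf y$, namely the coordinates of
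$$\alpha\mapsto\pm\,\psi_\alpha(\epsilon_\alpha(G)\xi),\qquad G\in(I_S)_d .$$
Let $\mathcal Q\subset\operatorname{Sym}^2V^*$ be their span. We have two criteria.

* **(i)** Suppose that, at one point of $\mathcal W$, the only common zero of $\mathcal Q$ is $0$. Then $R/(\mathbf t)$ is Artinian there, so $\dim R=\dim W$ and $W$ is a component. It is generically non-reduced because $\dim T>\dim W$ throughout $\mathcal W$.
* **(ii)** If $\mathcal Q=\operatorname{Sym}^2V^*$, then $I=(\mathbf y)^2$ by Nakayama's lemma.

### The case $\mu\le e-2$

By Lemma 7 and (2), the rule $\psi_\alpha(f\xi)\mapsto f\epsilon_\alpha$ extends to a well-defined linear map on the span of these classes. So $\mathcal Q$ contains the coordinates of
$$\epsilon\mapsto\epsilon(G)\,\epsilon,\qquad G\in(I_S)_d .$$
These $G$ generate $N_S^\vee(d)$, so (i) applies.

If $\mu=0$, the linear forms $\epsilon\mapsto\epsilon(G)$ span $V^*$, so (ii) applies.

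If $\mu=1$, the type is $(d)$, or $(2,d)$ with $d\ge4$. In both cases $V\cong\bar P_1$, and $\mathcal Q$ contains the coefficients of $(y_1u+y_2v)^2$. So (ii) applies when $p\ne2$.

This proves **Theorem B**, **Theorem A for $q=1$**, and Theorem C for $\mu\le e-2$.

### The case $\mu=e-1$

There are three possibilities. In each we verify (i) at a general point. By Lemma 7, a common zero $\epsilon$ of $\mathcal Q$ satisfies
$$\gamma\,\epsilon(G)\,\epsilon(G_{ij})\in\Pi\qquad\text{for all }G\in(I_S)_d\text{ and all }i,j. \tag{6}$$

*Type $(4)$ with $c=1$, or type $(5)$ with $c=0$.* Here $G_{01}$ is the equation of $S$, and $\Pi$ is a general pencil in $\bar P_{e+1}$. Condition (6) says $\gamma f^2\in\Pi$, where $f=\epsilon(G_{01})\in\bar P_{e-1}$.

For fixed $\gamma$, the points $[\gamma f^2]$ form a closed subvariety of dimension $e-1$ in $\mathbb P^{e+1}$. A general line misses it. Since $s\mapsto\gamma$ is onto $\bar P_c$, we conclude that $\epsilon=0$ for general $(S,C)$.

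*Type $(2,3)$ with $c=0$.* Write the equations of $S$ as $F_1=\sum a_ix_i$ and $F_2=\sum b_ix_i$, and restrict the coefficients to $E$. For general $S$ we may assume that $(a_0,a_1,a_2)=(u,v,0)$ and that $b_2$ is not a square.

Put $g=ub_1-vb_0$. By (1), $(\Delta_i|_E)$ is proportional to $(vb_2,-ub_2,g)$. So $b_2$ and $g$ are coprime, and $\Pi=(b_2,g)_3$. The complete intersection $\bar P/(b_2,g)$ has its socle in degree $3$. Hence any quadratic form $f$ with $uf,vf\in\Pi$ is a multiple of $b_2$.

Put $\epsilon_1=\epsilon(F_1)\in k$ and $\epsilon_2=\epsilon(F_2)\in\bar P_1$. Up to nonzero scalars, the $\epsilon(G_{ij})$ are
$$\epsilon_1b_0-\epsilon_2u,\qquad \epsilon_1b_1-\epsilon_2v,\qquad\epsilon_1b_2 .$$
If $\epsilon_1\ne0$, then (6) with $G=uF_1$ and $G=vF_1$ shows that $b_2$ divides the first two forms. Then $b_2$ divides $g$, a contradiction. So $\epsilon_1=0$. Now (6) with $G=F_2$ shows that $\epsilon_2^2$ is a multiple of $b_2$. Hence $\epsilon_2=0$.

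This completes the proof of **Theorem C**. ∎

## 6. Three quadrics when $p$ divides $m$

It remains to prove Theorem A for $n=3$ and $q>1$. Here $e=d=2$ and $c=\mu=0$, and we normalize $\gamma=1$. By Lemma 4, Proposition 3 applies for general $S$. Write $w=w_1$ and $J=\ker(R\to R_F)$.

### Step 1. $J$ is a $B$-module with three generators

We have $K^0=R^3$ and $K^1=R$. For an Artinian quotient $A$ of $R$, the map $\phi\otimes A$ vanishes exactly when the three quadrics of $S$ lift to the ideal of $C_A$. This holds exactly when $C_A$ lies on a flat deformation of $S$. So the three entries of $\phi$ generate $J$.

We claim that the entries of $\psi$ generate $\mathfrak p$. Since $B$ is regular, $\mathfrak p\otimes_R k$ is dual to the quotient of $T$ by the tangent space of $\mathcal W$. It therefore suffices to show that $\psi_\alpha(\xi)=0$ forces $\alpha$ to be tangent to $\mathcal W$.

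Suppose $\psi_\alpha(\xi)=0$. By Lemma 7 and (2), $\epsilon_\alpha=0$. So the section $\beta$ of Lemma 6 is regular on $S$. In (4), use Lemma 5 to write $\eta_i=(\ell_i\theta+f_i)|_C$, with $\ell_i\in\bar P_1$ and $f_i\in P_3$. Then
$$\beta(G_{ij})=\ell_i\Delta_j-\ell_j\Delta_i+x_jf_i-x_if_j$$
on $C$. This also holds on $S$, because $H^0(\mathcal O_S(4h-C))=0$.

Restrict to $E$. By (2), $\beta|_E$ is the image of the section $x_i\mapsto\ell_i$ of $N_E$. So $E$ deforms together with $S$ and $C$, which proves the claim.

Now $\psi\phi=0$ gives $\mathfrak pJ=0$, as required.

### Step 2. A presentation of $R$

Put
$$Q'=Q[y_1,y_2,y_3]/(wy_i,\ y_iy_j)_{i,j}.$$
Let $\tilde F_1,\tilde F_2,\tilde F_3$ define the universal surface over $Q$. Over $Q/(w)$ the line extends. So does $\theta$, since $H^1(\mathcal O_S(D))=0$.

On each affine open $U\subset\mathbb P^5\setminus E$, lift this extension to a formal section $\theta_U$ of $\mathcal O(2)$ over $Q$. Consider the ideal
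$$(\tilde F_l-y_l\theta_U)_{l=1,2,3}.$$
It contains every $y_i\tilde F_l$, and $wy_i=0$, so it does not depend on the lift. Its generators lift a regular sequence. These ideals therefore glue to a flat formal deformation $S'$ of $S\setminus E$ over $Q'$.

We have $C\subset S\setminus E$, $h^0(N_{C/S})=\lambda$, and $h^1(N_{C/S})=h^1(\omega_C)=1$. So the deformations of $C$ inside $S'$ are pro-represented by
$$R'=Q'[[t'_1,\dots,t'_\lambda]]/(g),$$
with a single equation $g$.

We have $R'/(\mathbf y)=R_F$ as $Q$-algebras. By Proposition 3, after identifying $Q[[t'_1,\dots,t'_\lambda]]$ with $B[[w]]$ and multiplying by a unit, we may take
$$g=w^q-\sum_l\kappa_ly_l,\qquad\kappa_l\in B.$$
If a multiple $fg$ lies in $(\mathbf y)$, then $f\in(\mathbf y)$, and so $fg=0$. Hence $(\mathbf y)R'$ is a free $B$-module of rank $3$.

A tangent vector of $R'$ consists of $\beta\in H^0(N_S)\oplus k^3\theta=H^0(N_S(E))$ and a vector $\alpha\in T$ lifting $\beta|_C$. By Lemma 6, $\alpha$ determines $\beta$. So the natural map $R\to R'$ is surjective.

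This map commutes with the maps to $R_F$, so it sends $J$ onto $(\mathbf y)R'\cong B^3$. By Step 1, this surjection is an isomorphism. Therefore
$$R\cong B[[w,y_1,y_2,y_3]]\Big/\Big(wy_i,\ y_iy_j,\ w^q-\sum_l\kappa_ly_l\Big). \tag{7}$$

### Step 3. For general $C$, some $\kappa_l$ is a unit

Suppose not. Since $q>1$, the relations in (7) then have no linear terms. So for each $\epsilon\in H^0(N_S(-2))=k^3$, there is $\alpha\in T$ lifting $(\epsilon\theta)|_C$.

Write $s=\Phi(\theta)$, where $\Phi(X)=X^m+g_1X^{m-1}+\dots+g_m$. Here $g_1\in\bar P_2$ is general. Put $\theta_i=\Delta_i/x_i$. Then $\Phi(\theta_i)$ is a section of $\mathcal I_C(2m)$ on $\{x_i\ne0\}$, and $\theta_j-\theta_i=G_{ij}/(x_ix_j)$. Hence
$$\alpha(\Phi(\theta_j))-\alpha(\Phi(\theta_i))=z_{ij}|_C,\qquad z_{ij}=\theta\,\Phi'(\theta)\,\frac{\epsilon(G_{ij})}{x_ix_j}.$$

Since $p\mid m$, we have $\theta\Phi'(\theta)=-g_1\theta^{m-1}+\cdots$. Cover $S$ by the open sets on which $x_i$ generates $\mathcal O_S(h-E)$. On this cover, $(z_{ij})$ is a cocycle for $\mathcal O_S(2mh+(m+1)E)\cong\mathcal O_S(C+E)$.

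Its class vanishes on $C$. As $H^1(\mathcal O_S(E))=0$, it vanishes on $S$. Restricting to $E$ and using $1/x_i=\theta/\Delta_i$, we find
$$\left[\frac{g_1\,\epsilon(G_{ij})}{\Delta_i\Delta_j}\right]=0\quad\text{in }H^1(\mathcal O_E(-2)).$$

This class is $\partial(g_1\epsilon)$. Indeed, on $\{\Delta_i\neq0\}$, lift $g_1\epsilon$ to the section $\ell^{(i)}$ of $N_E$ that kills $x_i$. Then $(\ell^{(j)}-\ell^{(i)})(x_j)=g_1\epsilon(G_{ij})/\Delta_i$, and (1) gives the stated cocycle.

So $\partial(g_1\epsilon)=0$ for all $\epsilon$ and for general $g_1$. These products span $H^0(N_S|_E)$, which contradicts (S2).

Thus some $\kappa_l$ is a unit. Eliminating the corresponding $y_l$ from (7) and renumbering gives
$$R\cong B[[w,y_1,y_2]]/(w^{q+1},wy_1,wy_2,y_1^2,y_1y_2,y_2^2).$$
Since $B\cong k[[\mathbf t]]$, this completes the proof of **Theorem A**. ∎
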